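\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}

\title{Exponential mixing and parameter rigidity of actions of $AN$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be an irreducible cocompact lattice in a connected semisimple Lie group $G=KAN$ with finite center, no compact factors and real rank at least $2$. Maruhashi proved that the right action of $AN$ on $\Gamma\backslash G$ is parameter rigid, provided that no simple factor of $G$ is locally isomorphic to $\SO_0(n,1)$ or $\SU(n,1)$.

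We give a short proof, which also removes this proviso. It starts from exponential mixing, and uses neither the rigidity of quasiisometries nor any earlier cohomology vanishing theorem. The main observation is that in higher rank every product of root vectors commutes with some one-parameter subgroup of $A$. This forces the distributional solution of a twisted cohomological equation to be smooth.
\end{abstract}

\tableofcontents

\section{Parameter rigidity of $\Gamma\backslash G\curvearrowleft AN$}\label{intro}
Suppose that a connected simply connected solvable Lie group $S$ acts on a closed manifold $M$ by a $C^\infty$ locally free right action $\rho_0$. The orbits form a foliation $\mca{F}$. Another such action $\rho$ with orbit foliation $\mca{F}$ is {\em parameter equivalent} to $\rho_0$ when one can find a diffeomorphism $F$ of $M$ and an automorphism $\Phi$ of $S$ with three properties:
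\begin{itemize}
\item $F(\rho_0(x,s))=\rho(F(x),\Phi(s))$ for $x\in M$, $s\in S$;
\item $F$ sends every leaf into itself;
\item $F$ is joined to the identity by a continuous homotopy of $C^\infty$ maps, all of which send every leaf into itself.
\end{itemize}
If this is so for every $\rho$, however far from $\rho_0$, then $\rho_0$ is called {\em parameter rigid}.

Katok and Spatzier \cite{KS,KS2} established parameter rigidity for the action of $A$ on higher rank quotients $\Gamma\backslash G$. Building on their work, Maruhashi obtained the following result \cite[Theorem 2]{Ma2}.

\begin{thm}[Maruhashi]\label{old}
Let $G=KAN$ be an Iwasawa decomposition of a connected semisimple Lie group with finite center, no compact factors and real rank at least $2$, and let $\Gamma\subset G$ be an irreducible cocompact lattice. Suppose that
\begin{itemize}
\item[$(\ast)$] no simple factor of $G$ is locally isomorphic to $\SO_0(n,1)$ or $\SU(n,1)$, $n\geq2$.
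\end{itemize}
Then right multiplication by $AN$ is a parameter rigid action on $\Gamma\backslash G$.
\end{thm}

His proof applies the cohomological criterion of \cite{Ma1} and the vanishing theorems of Katok--Spatzier and Kanai \cite{Ka}. Those theorems cover only the coefficients given by $0$ and the restricted roots. Most of the work goes into showing that no other coefficient occurs, and it relies on the quasiisometric rigidity theorems of Pansu \cite{Pa} and Kleiner--Leeb \cite{KL}. We use none of these results, and we prove slightly more.

\begin{thm}\label{main}
Theorem \ref{old} holds, and it remains true without the assumption $(\ast)$.
\end{thm}

The proof has three steps:
\begin{enumerate}
\item An action $\rho$ determines a flat $\mf{s}$-valued form along the leaves. If a gauge transformation makes this form constant, then $\rho$ is parameter equivalent to $\rho_0$ (Lemma \ref{criterion}).
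\item Since $AN$ is triangular, the gauge transformation can be built one coordinate at a time. Each coordinate requires solving a scalar equation over $A$, twisted by some $\chi\in\mf{a}^*$ (Section \ref{reduction}).
\item This equation has a smooth solution for {\em every} $\chi$ (Proposition \ref{twisted}, proved in Section \ref{proof}). So we never need to know which $\chi$ occur.
\end{enumerate}
Apart from textbook facts, we quote only exponential mixing (Theorem \ref{mixing}), which is also the starting point of \cite{KS}. Exponential mixing holds in real rank $1$ too, where parameter rigidity can fail, as Asaoka's deformations \cite{A2} show for $\PSL(2,\bb{R})$. The rank enters only in Section \ref{proof}.

The first two steps follow known lines. Lemma \ref{criterion} belongs to the method of Matsumoto--Mitsumatsu \cite{MM}; see Asaoka \cite[Proposition 1.4.4]{A1}. Induction along a filtration of $\mf{s}$ is the strategy of \cite{Ma1}, and our passage from $A$ to $AN$ is a nonlinear form of the argument for \cite[Corollary 12]{Ma2}. We prove all of this directly.

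As a statement, Proposition \ref{twisted} is essentially known. The case $\chi=0$ is due to Katok--Spatzier and the case of a root to Kanai. For $AN$ in real rank at least $3$ there is a related theorem of Kononenko, recalled in \cite[Theorem 8]{Ma2}. Wang \cite[Theorem 2.3]{Wa} solves pairs of commuting equations with general real twists by means of Mackey theory and the Mellin transform. Her theorem already offers a way around the quasiisometries, at the price of that harmonic analysis.

Our contribution is a one-page proof for all $\chi$ at once. We take from \cite{KS} the construction of a distributional solution and the idea of comparing different directions in $A$. Deducing smoothness from derivatives that all lie in one space of distributions is an idea used by Fisher--Kalinin--Spatzier \cite{FKS}. The point we add is to estimate each product of root vectors along a direction in $A$ that commutes with it. This controls all derivatives, so the subelliptic estimates of \cite{KS2} are not needed.

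\section{Preliminaries}\label{prelim}
From now on $G$ and $\Gamma$ are as in Theorem \ref{main}, $M=\Gamma\backslash G$, $S=AN$ and $\rho_0(x,s)=xs$. Functions and maps are $C^\infty$ unless stated otherwise. We write
\begin{equation*}
\mf{g}=\bigoplus_{\mu\in\Sigma\cup\{0\}}\mf{g}_\mu,\qquad
\mf{s}=\mf{a}\oplus\bigoplus_{\mu\in\Sigma_+}\mf{g}_\mu
\end{equation*}
for the restricted root space decompositions. An element $X\in\mf{g}$ is viewed as the vector field on $M$ whose flow is $x\mapsto xe^{tX}$. These vector fields trivialize $TM$ and preserve a volume form $m$ of total mass $1$. Those with $X\in\mf{s}$ trivialize $T\mca{F}$.

\subsection{Flat leafwise forms}
A map $\omega\colon M\to\Hom(\mf{s},\mf{s})$ is a {\em flat form} if the functions $\omega(X)\colon M\to\mf{s}$ satisfy
\begin{equation}\label{MC}
X\omega(Y)-Y\omega(X)-\omega([X,Y])+[\omega(X),\omega(Y)]=0\qquad(X,Y\in\mf{s}).
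\end{equation}
Thus a constant flat form is the same as an endomorphism of the Lie algebra $\mf{s}$.

We regard $S$ as a matrix group through the adjoint representation of $G$, which is faithful on $S$. The {\em gauge transform} of $\omega$ by $P\colon M\to S$ is
\begin{equation*}
\omega^P(X)=\Ad(P^{-1})\omega(X)+P^{-1}(XP).
\end{equation*}
Equation \eqref{MC} says that $X\mapsto X+\omega(X)$ is a Lie algebra homomorphism into the operators on $\mf{g}$-valued functions. As operators, $X+\omega^P(X)=P^{-1}\circ(X+\omega(X))\circ P$. Hence $\omega^P$ is again flat, and $(\omega^P)^Q=\omega^{PQ}$.

\subsection{A criterion for parameter equivalence}
Let $\rho$ be a locally free action of $S$ on $M$ with orbit foliation $\mca{F}$. For $Y\in\mf{s}$, let $Y^\rho$ be the vector field whose flow is $\rho(\cdot,e^{tY})$. These vector fields also trivialize $T\mca{F}$, so there is a unique $\omega\colon M\to\Hom(\mf{s},\mf{s})$ with
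\begin{equation*}
X_x=\left(\omega_x(X)\right)^\rho_x\qquad(X\in\mf{s},\ x\in M).
\end{equation*}
Expanding the bracket of two such vector fields and using $[Y^\rho,Z^\rho]=[Y,Z]^\rho$ gives \eqref{MC}. We call $\omega$ {\em the flat form of $\rho$}.

\begin{lem}\label{criterion}
Let $\omega$ be the flat form of $\rho$. If $\omega^P$ is constant for some $P\colon M\to S$, then $\rho$ is parameter equivalent to $\rho_0$.
\end{lem}

\begin{proof}
Let $\phi=\omega^P$ and $F(x)=\rho(x,P(x))$. Since $S$ is diffeomorphic to a Euclidean space, there is a smooth homotopy $P_t$ from the constant map $1$ to $P$. The maps $x\mapsto\rho(x,P_t(x))$ send every leaf into itself and join the identity to $F$. In particular $F$ has degree $1$.

For $p\in S$, the diffeomorphism $\rho^p=\rho(\cdot,p)$ preserves $\mca{F}$ and carries $Y^\rho$ to $(\Ad(p^{-1})Y)^\rho$. By the chain rule,
\begin{equation}\label{chain}
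dF_x(\xi)=d\bigl(\rho^{P(x)}\bigr)_x(\xi)+\left(P(x)^{-1}dP_x(\xi)\right)^\rho_{F(x)}\qquad(\xi\in T_xM).
\end{equation}
For $\xi=X_x$ with $X\in\mf{s}$ this becomes
\begin{equation}\label{related}
dF_x(X_x)=\left(\omega^P_x(X)\right)^\rho_{F(x)}=\phi(X)^\rho_{F(x)}.
\end{equation}
The last term of \eqref{chain} is tangent to $\mca{F}$, so $dF_x$ induces an isomorphism $T_xM/T_x\mca{F}\to T_{F(x)}M/T_{F(x)}\mca{F}$. Together with \eqref{related}, this shows that $dF_x$ is invertible if and only if $\phi$ is, whatever the point $x$.

Since $\int_MF^*m=1$, the map $dF_x$ is invertible somewhere. Hence $\phi$ is an automorphism of $\mf{s}$ and $F$ is a local diffeomorphism. Being a covering of degree $1$ of the closed connected manifold $M$, the map $F$ is a diffeomorphism. Let $\Phi$ be the automorphism of $S$ with differential $\phi$. By \eqref{related}, $F(xs)=\rho(F(x),\Phi(s))$ holds for $s=e^X$, $X\in\mf{s}$, and therefore for all $s\in S$.
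\end{proof}

\subsection{An estimate from representation theory}
Put $\langle u,v\rangle=\int_Muv\,m$, and let $V$ be the space of real $C^\infty$ functions on $M$ with mean zero. It is invariant under $G$ and $\mf{g}$. For $r\in\bb{Z}$, let $W^r$ be the $L^2$ Sobolev space of order $r$ on $M$, with norm $\lVert\cdot\rVert_r$. Fix a Euclidean norm $\lvert\cdot\rvert$ on $\mf{a}$.

\begin{thm}[Exponential mixing]\label{mixing}
Let $G$ be a connected semisimple Lie group with finite center and no compact factors, and $\Gamma$ an irreducible cocompact lattice. There are $r\in\bb{N}$ and $C,\delta>0$ such that
\begin{equation*}
\left\lvert\left\langle u(\,\cdot\,e^H),v\right\rangle\right\rvert\leq Ce^{-\delta\lvert H\rvert}\lVert u\rVert_r\lVert v\rVert_r
\end{equation*}
for all $H\in\mf{a}$, $u\in V$ and $v\in C^\infty(M)$.
\end{thm}

This is the form given by Katok and Spatzier \cite[Section 3]{KS} to the decay estimates of Cowling, Howe and Moore. It is contained in the case $k=2$ of \cite[Theorem 1.1]{BEG}. The hypothesis of that theorem is that, for every simple factor of $G$, the representation on $L^2_0(M)$ is isolated from the trivial one. Under $(\ast)$ this follows at once from property (T) and the irreducibility of $\Gamma$. It is also known without $(\ast)$; see Kelmer--Sarnak \cite[p.~285]{KeS} and \cite[Section 1.1]{BEG}.

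\section{Reduction of Theorem \ref{main} to Proposition \ref{twisted}}\label{reduction}
Given $\chi\in\mf{a}^*$ and $H\in\mf{a}$, we write $L_H$ for the operator $u\mapsto Hu+\chi(H)u$.

\begin{prop}\label{twisted}
Let $\chi\in\mf{a}^*$ be arbitrary. Let $f\colon\mf{a}\to C^\infty(M)$ be a linear map such that $L_Hf(H')-L_{H'}f(H)$ is a constant function for all $H,H'\in\mf{a}$. Then there is $h\in C^\infty(M)$ such that $f(H)-L_Hh$ is a constant function for all $H\in\mf{a}$.
\end{prop}

We assume this proposition in the present section. Choose a basis $E_1,\ldots,E_n$ of $\mf{s}$ that begins with a basis of $\mf{a}$ and continues with root vectors in order of nondecreasing height. Let $\mf{s}_k$ be the span of $E_{k+1},\ldots,E_n$, so that $\mf{s}_0=\mf{s}$ and $\mf{s}_n=0$. Bracketing with a positive root vector raises the height, so there are $\chi_k\in\mf{s}^*$ with
\begin{equation}\label{triangular}
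[Z,E_k]\equiv\chi_k(Z)E_k\mod\mf{s}_k\qquad(Z\in\mf{s}).
\end{equation}
Thus every $\mf{s}_k$ is an ideal, and $\ad Z$ has only real eigenvalues on $\mf{s}$.

\begin{lem}\label{onA}
Every flat form has a gauge transform $\omega$ such that $\omega(H)$ is constant for all $H\in\mf{a}$.
\end{lem}

\begin{proof}
We arrange by induction on $k$ that every $\omega(H)$ is constant modulo $\mf{s}_k$. For $k=0$ there is nothing to do. If this holds for $k-1$, then
\begin{equation*}
\omega(H)\equiv\psi(H)+f(H)E_k\mod\mf{s}_k
\end{equation*}
for some linear maps $\psi\colon\mf{a}\to\mf{s}$ and $f\colon\mf{a}\to C^\infty(M)$. Put $\chi=\chi_k\circ\psi$. By \eqref{triangular}, equation \eqref{MC} for $H,H'\in\mf{a}$ gives
\begin{equation*}
\left(L_Hf(H')-L_{H'}f(H)\right)E_k+[\psi(H),\psi(H')]\equiv0\mod\mf{s}_k.
\end{equation*}
So $f$ satisfies the hypothesis of Proposition \ref{twisted}. Take the resulting function $h$ and set $P=\exp(-hE_k)$. Then $P^{-1}(HP)=-(Hh)E_k$. Modulo $\mf{s}_k$ we have $[E_k,\omega(H)]\equiv-\chi(H)E_k$ and $[E_k,[E_k,\omega(H)]]\equiv0$. Hence
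\begin{equation*}
\omega^P(H)=e^{h\ad E_k}\omega(H)-(Hh)E_k\equiv\psi(H)+\left(f(H)-L_Hh\right)E_k\mod\mf{s}_k,
\end{equation*}
and the right hand side is constant.
\end{proof}

\begin{lem}\label{onN}
If $\omega$ is a flat form and $\omega(H)$ is constant for all $H\in\mf{a}$, then $\omega$ is constant.
\end{lem}

\begin{proof}
Fix a nonzero $H\in\mf{a}$. Let $X\in\mf{g}_\mu$ with $\mu\in\Sigma_+$, and put $u=\omega(X)$. Equation \eqref{MC} for $H$ and $X$ reads $Hu=Bu$, where $B=\mu(H)-\ad\omega(H)$ is a constant endomorphism of $\mf{s}$ with real eigenvalues. Therefore $u(xe^{tH})=e^{tB}u(x)$.

Each coordinate of $e^{tB}u(x)$ is a linear combination of functions $t^je^{at}$ with $a\in\bb{R}$. It is bounded for $t\in\bb{R}$ because $M$ is compact, so it does not depend on $t$. Thus $u$ is invariant under the flow of $H$. This flow is ergodic by Theorem \ref{mixing}, so $u$ is constant.
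\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho$ be a locally free action of $S$ with orbit foliation $\mca{F}$. By Lemmas \ref{onA} and \ref{onN}, its flat form has a constant gauge transform. By Lemma \ref{criterion}, $\rho$ is parameter equivalent to $\rho_0$.
\end{proof}

\section{Proof of Proposition \ref{twisted}}\label{proof}
Each $L_H$ preserves both $V$ and the constants. After subtracting from each $f(H)$ its mean, we may therefore assume that $f$ takes values in $V$ and that
\begin{equation}\label{closed}
L_Hf(H')=L_{H'}f(H)\qquad(H,H'\in\mf{a}).
\end{equation}
We will find $h\in C^\infty(M)$ with $L_Hh=f(H)$ for all $H\in\mf{a}$.

For $Z\in\mf{a}$ put $(T^Zu)(x)=e^{\chi(Z)}u(xe^Z)$. These operators commute with every $L_H$, and $\frac{d}{dt}T^{Z+tH}u=T^{Z+tH}L_Hu$. Let $\mf{a}_-=\{Z\in\mf{a}\mid\chi(Z)\leq0\}$, which is a closed half-space or all of $\mf{a}$. Theorem \ref{mixing} gives
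\begin{equation}\label{decay}
\left\lvert\left\langle T^Zu,v\right\rangle\right\rvert\leq Ce^{-\delta\lvert Z\rvert}\lVert u\rVert_r\lVert v\rVert_r\qquad(Z\in\mf{a}_-,\ u\in V,\ v\in C^\infty(M)).
\end{equation}
So each unit vector $H\in\mf{a}_-$ defines a distribution $h_H\in W^{-r}$ by
\begin{equation*}
\langle h_H,v\rangle=-\int_0^\infty\left\langle T^{tH}f(H),v\right\rangle dt.
\end{equation*}
If $D$ is a differential operator that commutes with $T^{tH}$ for all $t$, then replacing $v$ by $D^*v$, where $D^*$ is the formal adjoint, gives
\begin{equation}\label{derivative}
\langle Dh_H,v\rangle=-\int_0^\infty\left\langle T^{tH}Df(H),v\right\rangle dt.
\end{equation}
Take $D=L_{H'}$ with $H'\in\mf{a}$. By \eqref{closed} and \eqref{decay},
\begin{equation*}
\langle L_{H'}h_H,v\rangle=-\int_0^\infty\frac{d}{dt}\left\langle T^{tH}f(H'),v\right\rangle dt=\langle f(H'),v\rangle.
\end{equation*}
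Thus $h_H$ solves all our equations in the sense of distributions, and it remains to prove that it is smooth.

\begin{lem}\label{independent}
The distribution $h=h_H$ does not depend on the unit vector $H\in\mf{a}_-$.
\end{lem}

\begin{proof}
Fix $v\in C^\infty(M)$, and define a $1$-form $\alpha$ on the vector space $\mf{a}$ by $\alpha_Z(H)=\langle T^Zf(H),v\rangle$. Its integral over the ray through a unit vector $H\in\mf{a}_-$ is $-\langle h_H,v\rangle$. The form $\alpha$ is closed by \eqref{closed}, and $\lvert\alpha_Z\rvert=O(e^{-\delta\lvert Z\rvert})$ on $\mf{a}_-$ by \eqref{decay}.

Let $H,H'\in\mf{a}_-$ be unit vectors and $R>0$. Since $\dim\mf{a}\geq2$, the points $RH$ and $RH'$ are joined by an arc of length at most $\pi R$ in $\{Z\in\mf{a}_-\mid\lvert Z\rvert=R\}$. Hence the integrals of $\alpha$ over the segments $[0,RH]$ and $[0,RH']$ differ by $O(Re^{-\delta R})$. Now let $R\to\infty$.
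\end{proof}

\begin{lem}\label{allderivatives}
For all $k\geq1$ and $X_1,\ldots,X_k\in\mf{g}$, the distribution $X_1\cdots X_kh$ belongs to $W^{-r}$.
\end{lem}

\begin{proof}
By multilinearity we may assume that $X_j\in\mf{g}_{\mu_j}$ with $\mu_j\in\Sigma\cup\{0\}$. Put $D=X_1\cdots X_k$ and $\nu=\mu_1+\cdots+\mu_k$. From $\Ad(e^{-Z})X_j=e^{-\mu_j(Z)}X_j$ we get
\begin{equation*}
DT^Z=e^{-\nu(Z)}T^ZD\qquad(Z\in\mf{a}).
\end{equation*}
Since $\dim\mf{a}\geq2$, there is a unit vector $H$ with $\nu(H)=0$. Changing its sign if necessary, we have $H\in\mf{a}_-$. Then $D$ commutes with every $T^{tH}$, and $h=h_H$ by Lemma \ref{independent}. As $Df(H)\in V$, formulas \eqref{derivative} and \eqref{decay} yield
\begin{equation*}
\lvert\langle Dh,v\rangle\rvert\leq C\delta^{-1}\lVert Df(H)\rVert_r\lVert v\rVert_r
\end{equation*}
for all $v\in C^\infty(M)$.
\end{proof}

The exponent $r$ in Lemma \ref{allderivatives} does not depend on $k$. Let $\Delta$ be the sum of the squares of a basis of $\mf{g}$. This is an elliptic operator of order $2$ on $M$, and $\Delta^kh\in W^{-r}$ for every $k$. By elliptic regularity $h\in W^{2k-r}$ for every $k$, so $h\in C^\infty(M)$ by the Sobolev embedding theorem. This proves Proposition \ref{twisted}, and with it Theorem \ref{main}.\qed

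\begin{thebibliography}{99}
\bibitem{A2} M. Asaoka, Nonhomogeneous locally free actions of the affine group, {\em Ann. of Math.} (2) 175 (2012), 1--21.

\bibitem{A1} M. Asaoka, Deformation of locally free actions and leafwise cohomology, in {\em Foliations: Dynamics, Geometry and Topology}, Birkh\"auser, 2014; arXiv:1012.2946.

\bibitem{BEG} M. Bj\"orklund, M. Einsiedler and A. Gorodnik, Quantitative multiple mixing, {\em J. Eur. Math. Soc.} 22 (2020), 1475--1529; arXiv:1701.00945.

\bibitem{FKS} D. Fisher, B. Kalinin and R. Spatzier, Global rigidity of higher rank Anosov actions on tori and nilmanifolds (with an appendix by J. F. Davis), {\em J. Amer. Math. Soc.} 26 (2013), 167--198.

\bibitem{Ka} M. Kanai, Rigidity of the Weyl chamber flow, and vanishing theorems of Matsushima and Weil, {\em Ergodic Theory Dynam. Systems} 29 (2009), 1273--1288.

\bibitem{KS} A. Katok and R. J. Spatzier, First cohomology of Anosov actions of higher rank abelian groups and applications to rigidity, {\em Publ. Math. IH\'ES} 79 (1994), 131--156.

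\bibitem{KS2} A. Katok and R. J. Spatzier, Subelliptic estimates of polynomial differential operators and applications to rigidity of abelian actions, {\em Math. Res. Lett.} 1 (1994), 193--202.

\bibitem{KeS} D. Kelmer and P. Sarnak, Strong spectral gaps for compact quotients of products of $\PSL(2,\bb{R})$, {\em J. Eur. Math. Soc.} 11 (2009), 283--313.

\bibitem{KL} B. Kleiner and B. Leeb, Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings, {\em Publ. Math. IH\'ES} 86 (1997), 115--197.

\bibitem{Ma1} H. Maruhashi, Vanishing of cohomology and parameter rigidity of actions of solvable Lie groups, {\em Geom. Topol.} 21 (2017), 157--191.

\bibitem{Ma2} H. Maruhashi, Vanishing of cohomology and parameter rigidity of actions of solvable Lie groups, II, arXiv:2103.12402.

\bibitem{MM} S. Matsumoto and Y. Mitsumatsu, Leafwise cohomology and rigidity of certain Lie group actions, {\em Ergodic Theory Dynam. Systems} 23 (2003), 1839--1866.

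\bibitem{Pa} P. Pansu, M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un, {\em Ann. of Math.} (2) 129 (1989), 1--60.

\bibitem{Wa} Z. J. Wang, The twisted cohomological equation over the partially hyperbolic flow, arXiv:1809.04672.
\end{thebibliography}
\end{document}
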